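\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\co}[1]{_{\langle #1\rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\oA}{\otimes_A}
\newcommand{\act}{\triangleright}
\newcommand{\YD}{{}_H\mathcal{YD}^H}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Bialgebroids and unit constraints]{Bialgebroids, $\times_A$-bialgebras and unit constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given that Lu's bialgebroids, Xu's
bialgebroids with an anchor, Takeuchi's $\times_A$-bialgebras and monoidal
structures on modules lifting that of $A$-bimodules are the same data.
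The three versions of the counit axiom are shown to express the linearity
of the same two maps. The Hopf algebroid structure on a smash product is
then derived, with a one-line check that its antipode reverses products.
\end{abstract}
\maketitle

\section{Introduction}

Bialgebras over a noncommutative base algebra $A$ have been axiomatised
several times. Takeuchi \cite{Tak}, extending work of Sweedler \cite{Swe},
defined $\times_A$-bialgebras. Lu \cite{Lu} defined bialgebroids by means of a
coproduct and a counit, and Xu \cite{Xu} replaced the counit by an action on
$A$, called an anchor. Schauenburg \cite{Sch1} characterised
$\times_A$-bialgebras by their monoidal categories of modules. Brzezi\'nski and
Militaru \cite[Theorem~3.1]{BM} proved that all four descriptions agree. Their
proof converts the axioms into one another by calculation, and it relies on
Schauenburg's theorem \cite[Theorem~5.1]{Sch1}, on his comparison of
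$\times_A$-coalgebras with corings \cite{Sch2}, and on
\cite[Propositions~3.3 and 3.5]{Xu}. A later route to the monoidal description,
due to Szlach\'anyi \cite{Szl2}, passes through opmonoidal monads.

This paper has two aims. The first and main one (Section~3) is to prove the
whole equivalence directly, using none of these results. All four structures
consist of the same two algebra maps, which make $M\oA N$ and $A$ into modules.
Once this is seen, no axiom has to be converted into another. Xu's two anchor
identities say that the unit constraints $M\to A\oA M$ and $M\to M\oA A$ commute
with the action at certain elements of the regular module. The counit axioms of
Lu and Takeuchi say the same at the element $1$, and this already forces it at
every element of every module. The only tool is Proposition~\ref{prop.eval}, a
form of the Yoneda lemma.

The ingredients have a history. Testing on the regular module is the usual
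method of Tannaka reconstruction, and it underlies Schauenburg's theorem (cf.\
\cite[Section~1.1]{Szl1} and the discussion of \cite[Theorem~3.13]{Boh}, which
are the treatments closest to ours). The passage between counits and actions on
$A$ goes back to \cite{Lu} and is \cite[Lemma~2.5]{Boh}. That an anchor makes the
module category monoidal was noted in \cite[Section~3]{Xu}. Our contribution is
the arrangement, in particular the reading of the anchor identities just
described, by which one argument does the work of all the separate comparisons.

The second aim (Section~4) is to shorten the proof of the other theorem of
\cite{BM}, on smash products with braided commutative Yetter-Drinfeld algebras.
Stoji\'c \cite{Sto} pointed out that the anti-multiplicativity of the antipode is
only partly verified in \cite{BM}, and supplied a complete proof. We replace that
calculation by evaluating the antipode on a different spanning set.

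\section{Preliminaries}

\subsection{Notations}
We work over a commutative ring $k$. Algebras and modules are unital, algebra
maps preserve $1$, all maps are $k$-linear, and $\otimes=\otimes_k$. The
categories of left $H$-modules and of $A$-bimodules are written ${}_H\M$ and
${}_A\M_A$. Sums are suppressed in expressions such as $x=x^1\oA x^2$ and
$\Delta(h)=h\sw1\oA h\sw2$. A strict monoidal functor is one that preserves the
tensor product, the unit object, and the associativity and unit constraints.

\subsection{$A^e$-rings}\label{subs.ae}
Put $A^e=A\otimes\bar A$, where $\bar A$ is the opposite algebra. An
\emph{$A^e$-ring} $(H,s,t)$ is an algebra $H$ with an algebra map $s:A\to H$ and
an anti-algebra map $t:A\to H$ whose images commute. It is an $A^e$-bimodule by
multiplication on either side, with $a$ acting as $s(a)$ and $\bar a$ as $t(a)$.
A map of $A^e$-rings is an algebra map that preserves $s$ and $t$. The algebra
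$\End(A)$ of $k$-linear maps is an $A^e$-ring, with $s(a)$ and $t(a)$ the left and
right multiplications by $a$.

Every left $H$-module $M$ is an $A$-bimodule by $a\cdot m\cdot b=s(a)t(b)m$. This
defines the forgetful functor $F:{}_H\M\to{}_A\M_A$, and in $M\oA N$ one has
$t(a)m\oA n=m\oA s(a)n$. An $A^e$-ring is regarded as an $A$-bimodule through its
left regular module. An algebra map between $A^e$-rings is an $A$-bimodule map if
and only if it is a map of $A^e$-rings, as one sees by evaluating at $1$.

\subsection{Operators on tensor products}
For an $A^e$-ring $(H,s,t)$ let
$$
\Gamma=\{x\in H\oA H \mid x^1t(a)\oA x^2=x^1\oA x^2s(a)\ \text{for all } a\in A\}.
$$
For $n\geq1$ consider $T_n(M_1,\dots,M_n)=M_1\oA\cdots\oA M_n$ as a functor from
$({}_H\M)^n$ to $k$-modules, and put $e_n=1\oA\cdots\oA1\in T_n(H,\dots,H)$.

\begin{proposition}\label{prop.eval}
{\rm(a)} A natural transformation with domain $T_n$ is determined by its value
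at $e_n$.

{\rm(b)} Evaluation at $e_2$ is a bijection from the natural endomorphisms of
$T_2$ onto $\Gamma$. The element $x\in\Gamma$ corresponds to
\begin{equation}\label{eq.op}
m\oA n\longmapsto x^1m\oA x^2n.
\end{equation}
\end{proposition}

\begin{proof}
For $m\in M$ let $\hat m:H\to M$ be the $H$-linear map $h\mapsto hm$. A simple
tensor $m_1\oA\cdots\oA m_n$ is the image of $e_n$ under
$\hat m_1\oA\cdots\oA\hat m_n$, and (a) follows by naturality. In particular, an
endomorphism of $T_2$ with value $x$ at $e_2$ is given by (\ref{eq.op}). For any
$x\in H\oA H$, the expression $x^1m\oA x^2n=(\hat m\oA\hat n)(x)$ is $k$-bilinear
and natural in $m,n$. It descends to $M\oA N$ precisely when
$x^1t(a)m\oA x^2n=x^1m\oA x^2s(a)n$ for all $a,m,n$. For $m=n=1\in H$ this says
that $x\in\Gamma$, and the general case follows from this one by applying
$\hat m\oA\hat n$.
\end{proof}

Under (b), composition becomes the product $xy=x^1y^1\oA x^2y^2$, and the left
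and right actions of $a$ on $M\oA N$ become $s(a)\oA1$ and $1\oA t(a)$. Thus
$\Gamma$ is an $A^e$-ring (cf.\ \cite[Proposition~3.1]{Tak}), and its $A$-bimodule
structure is that of $H\oA H$.

\subsection{Bialgebroids}
We use the forms of the definitions given in \cite{BM}. In each of them
$(H,s,t)$ is a fixed $A^e$-ring.

\begin{definition}[\cite{Lu}]\label{def.Lu}
A \emph{bialgebroid} structure is a pair of $A$-bimodule maps
$\Delta:H\to H\oA H$ and $\eps:H\to A$ such that

(B1) $\Delta$ is coassociative, that is,
\begin{equation}\label{eq.coass}
\Delta(h\sw1)\oA h\sw2=h\sw1\oA\Delta(h\sw2)\quad\text{in } H\oA H\oA H,
\end{equation}
and $\eps$ is a counit, that is,
\begin{equation}\label{eq.counit}
s(\eps(h\sw1))h\sw2=h=t(\eps(h\sw2))h\sw1;
\end{equation}

(B2) $\Delta$ takes values in $\Gamma$ and is an algebra map $H\to\Gamma$;

(B3) $\eps(1)=1$ and $\eps(gh)=\eps\big(gs(\eps(h))\big)=\eps\big(gt(\eps(h))\big)$
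for all $g,h\in H$.

An \emph{antipode} is an anti-algebra map $\tau:H\to H$ with $\tau t=s$ and
$\tau(h\sw1)h\sw2=t\eps\tau(h)$, such that $m_H(H\otimes\tau)\gamma\Delta=s\eps$
for some section $\gamma$ of the projection $H\otimes H\to H\oA H$. Here $m_H$ is
the product of $H$. A bialgebroid with an antipode is a \emph{Hopf algebroid}.
\end{definition}

\begin{definition}[\cite{Xu}]\label{def.Xu}
A structure of a \emph{bialgebroid with an anchor} consists of an $A$-bimodule map
$\Delta:H\to H\oA H$ satisfying (\ref{eq.coass}) and (B2), and an algebra and
$A$-bimodule map $\mu:H\to\End(A)$, written $\mu(h)(a)=h\act a$, such that for all
$h\in H$ and $a\in A$
\begin{equation}\label{eq.anchor}
s(h\sw1\act a)h\sw2=hs(a),\qquad t(h\sw2\act a)h\sw1=ht(a).
\end{equation}
\end{definition}

\subsection{$\times_A$-bialgebras}
For $A^e$-bimodules $M,N$, form $M\oA N$ with the relation
$\bar am\oA n=m\oA an$. Then $M\times_AN$ is the submodule of those $m\oA n$ (sum
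understood) with $m\bar a\oA n=m\oA na$ for all $a$. It is an $A^e$-bimodule, with
$A$ acting on both sides of $m$ and $\bar A$ on both sides of $n$, and it is
functorial in $M$ and $N$. In particular $H\times_AH=\Gamma$. The triple product
$M\times_AP\times_AN$ is the submodule of $M\oA P\oA N$ defined by the same
condition at both tensor signs. Erasing brackets gives maps $\alpha$ and
$\alpha'$ into it from $(M\times_AP)\times_AN$ and $M\times_A(P\times_AN)$,
respectively. Finally, $\theta:H\times_A\End(A)\to H$ and
$\theta':\End(A)\times_AH\to H$ are given by
$$
\theta(h\oA f)=t(f(1))h,\qquad \theta'(f\oA h)=s(f(1))h.
$$

\begin{definition}[\cite{Tak}]\label{def.Tak}
A \emph{$\times_A$-bialgebra} structure is a pair of maps of $A^e$-rings (hence of
$A^e$-bimodules) $\Delta:H\to H\times_AH$ and $\mu:H\to\End(A)$ such that
\begin{gather}
\alpha(\Delta\times_AH)\Delta=\alpha'(H\times_A\Delta)\Delta,\label{eq.T1}\\
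\theta'(\mu\times_AH)\Delta=\mathrm{id}_H=\theta(H\times_A\mu)\Delta.\label{eq.T2}
\end{gather}
\end{definition}

\section{Bialgebroids versus monoidal structures}

\begin{theorem}[{\cite[Theorem~3.1]{BM}, \cite[Theorem~5.1]{Sch1}}]\label{thm.main}
Let $(H,s,t)$ be an $A^e$-ring. There are bijections between

{\rm(1)} bialgebroid structures $(\Delta,\eps)$ on $H$;

{\rm(2)} structures $(\Delta,\mu)$ of a bialgebroid with an anchor on $H$;

{\rm(3)} $\times_A$-bialgebra structures $(\Delta,\mu)$ on $H$;

{\rm(4)} monoidal structures on ${}_H\M$ for which $F:{}_H\M\to{}_A\M_A$ is strict
monoidal.

\noindent They are given by $\eps(h)=h\act1$ and
$h\act a=\eps(hs(a))=\eps(ht(a))$. In {\rm(4)} the unit object is $(A,\act)$, and
\begin{equation}\label{eq.diag}
h(m\oA n)=h\sw1m\oA h\sw2n.
\end{equation}
\end{theorem}

\begin{proof}
We show that each structure amounts to a pair of maps of $A^e$-rings
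$$
\Delta:H\to\Gamma,\qquad\mu:H\to\End(A),
$$
subject to some axioms, and then that the axioms select the same pairs.

\smallskip
\emph{The data.} For (2) and (3), and for $\Delta$ in (1), this is the definition
together with the last sentence of Section~\ref{subs.ae}.

The tensor product in (4) is a choice of an $H$-action on each $M\oA N$ that
induces the given bimodule structure and makes tensor products of $H$-linear maps
$H$-linear. In other words, it is a map of $A^e$-rings from $H$ to the natural
endomorphisms of $T_2$. By Proposition~\ref{prop.eval}(b) this is a map $\Delta$,
acting by (\ref{eq.diag}). The unit object in (4) is an $H$-action on $A$ that
induces the regular bimodule structure, that is, a map $\mu$.

It remains to match such actions with the bimodule maps $\eps$ satisfying (B3).
Given an action, $\eps(h)=h\act1$ is $H$-linear, hence a bimodule map, and
$\eps(1)=1$. Moreover $\eps(gs(a))=g\act a=\eps(gt(a))$. This recovers the action
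from $\eps$, and for $a=\eps(h)$ it gives (B3). Conversely, a bimodule map $\eps$
satisfying (B3) is onto and its kernel is a left ideal. So $A\cong H/\ker\eps$ is
an $H$-module with $h\act1=\eps(h)$. It induces the regular bimodule structure
because $\eps$ is a surjective bimodule map.

\smallskip
\emph{The axioms.} Fix a pair $(\Delta,\mu)$, with the corresponding $\eps$. The
remaining axioms are (\ref{eq.coass}) and (\ref{eq.counit}) in case (1), and
(\ref{eq.coass}) and (\ref{eq.anchor}) in case (2). In case (3), evaluating
(\ref{eq.T1}) and (\ref{eq.T2}) at $h$ gives exactly (\ref{eq.coass}) and
(\ref{eq.counit}), since $H\times_AH\times_AH$ is a submodule of $H\oA H\oA H$ and
$\mu(h)(1)=\eps(h)$. Hence (1) and (3) select the same pairs.

In case (4) the constraints have to be those of ${}_A\M_A$, which are natural and
satisfy the pentagon and triangle identities. So the only requirement is that the
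canonical bijections
\begin{gather*}
\phi:(M\oA N)\oA P\to M\oA(N\oA P),\\
\ell:M\to A\oA M,\qquad r:M\to M\oA A
\end{gather*}
be $H$-linear. If $c$ is any of them and $h\in H$, then $c\circ h$ and $h\circ c$
are natural transformations with domain $T_3$ or $T_1$. By
Proposition~\ref{prop.eval}(a), $c$ is $H$-linear as soon as it commutes with
every $h$ at the single element $e_3$ or $e_1=1$. Now, by (\ref{eq.diag}),
$$
he_3=\Delta(h\sw1)\oA h\sw2,\qquad h\phi(e_3)=h\sw1\oA\Delta(h\sw2),
$$
so $\phi$ is $H$-linear if and only if (\ref{eq.coass}) holds. Likewise
\begin{align*}
h\,\ell(s(a))&=h(a\oA1)=\ell\big(s(h\sw1\act a)h\sw2\big),\\
h\,r(t(a))&=h(1\oA a)=r\big(t(h\sw2\act a)h\sw1\big).
\end{align*}
Thus (\ref{eq.anchor}) says that $\ell$ commutes with $h$ at $s(a)$ and that $r$
commutes with $h$ at $t(a)$. Its case $a=1$ is (\ref{eq.counit}), which therefore
says that both commute with $h$ at $1$. Consequently
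$$
\ell,r\text{ are $H$-linear}\ \Longrightarrow\ (\ref{eq.anchor})\
\Longrightarrow\ (\ref{eq.counit})\ \Longrightarrow\ \ell,r\text{ are $H$-linear},
$$
and (1), (2) and (4) select the same pairs.
\end{proof}

\section{Smash products and Hopf algebroids}

In this section $H$ is a $k$-bialgebra with counit $\eps_H$, and $A$ is a left
$H$-module algebra with action $h\cdot a$. We write $ah$ for the element $a\#h$
of the smash product $B=A\#H$, so that $ha=(h\sw1\cdot a)h\sw2$. A $B$-module is a
module over $A$ and over $H$ in which this relation holds.

Suppose that $A$ is also a right $H$-comodule, with coaction
$\rho(a)=a\co0\otimes a\co1$. Then $A$ is called a \emph{braided commutative
algebra in} the Yetter-Drinfeld category $\YD$ if, for all $a,b\in A$ and $h\in H$,

(Y1) $b\co0(b\co1\cdot a)=ab$;

(Y2) $\rho(1)=1\otimes1$ and $\rho(ab)=a\co0b\co0\otimes b\co1a\co1$;

(Y3) $h\sw1\cdot a\co0\otimes h\sw2a\co1=
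(h\sw2\cdot a)\co0\otimes(h\sw2\cdot a)\co1h\sw1$.

\begin{theorem}[{\cite[Theorem~4.1]{BM}, \cite{Sto}}]\label{thm.smash}
Let $A$ be a left $H$-module algebra and a right $H$-comodule. The formulae
\begin{gather*}
s(a)=a,\qquad t(a)=a\co0a\co1,\\
\Delta(ah)=ah\sw1\oA h\sw2,\qquad\eps(ah)=\eps_H(h)a
\end{gather*}
make $B$ a bialgebroid over $A$ if and only if $A$ is a braided commutative
algebra in $\YD$. If in this case $H$ has an antipode $S$, not necessarily
bijective, then $B$ is a Hopf algebroid with the antipode
$$
\tau(ah)=S(h)S^2(a\co1)a\co0
=\big(S(h\sw2)S^2(a\co1)\cdot a\co0\big)\,S(h\sw1)S^2(a\co2).
$$
\end{theorem}

\begin{proof}
We first read (Y1)--(Y3) inside $B$. Since $t(b)a=b\co0(b\co1\cdot a)b\co2$,
condition (Y1) implies $t(b)a=at(b)$, and the converse follows by applying $\eps$.
When this holds, $t(b)t(a)=a\co0t(b)a\co1=a\co0b\co0b\co1a\co1$, so (Y2) says that
$t$ is an anti-algebra map. Hence $(B,s,t)$ is an $A^e$-ring if and only if (Y1)
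and (Y2) hold. Condition (Y3) is the equation
\begin{equation}\label{eq.yd}
h\,t(a)=t(h\sw2\cdot a)\,h\sw1.
\end{equation}

If $B$ is a bialgebroid, its anchor satisfies $h\act a=\eps(ha)=h\cdot a$ for
$h\in H$, and (\ref{eq.yd}) is an instance of (\ref{eq.anchor}).

Conversely, assume (Y1)--(Y3). We construct the data (4) of
Theorem~\ref{thm.main}. The algebra $A$ is a $B$-module by $ah\act b=a(h\cdot b)$,
and $t(a)\act b=ba$ by (Y1). For $B$-modules $M,N$, the diagonal action of $H$
descends to $M\oA N$, since (\ref{eq.yd}) gives
$$
h\sw1t(a)m\oA h\sw2n=h\sw1m\oA(h\sw2\cdot a)h\sw3n=h\sw1m\oA h\sw2an.
$$
Together with the action of $A$ on the first factor, it makes $M\oA N$ a
$B$-module, naturally in $M$ and $N$. This module induces the required right
$A$-action, because
$$
t(a)(m\oA n)=t(a\co0)m\oA a\co1n=m\oA t(a)n.
$$
The maps $\phi,\ell,r$ are $A$-linear. They are also $H$-linear, since $H$ acts
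diagonally and $h\cdot1=\eps_H(h)1$. So $B$ is a bialgebroid, and acting by $ah$ on
$1\oA1$ and on $1\in A$ gives the stated $\Delta$ and $\eps$.

Now let $S$ be an antipode of $H$. The elements $t(a)h$ span $B$, because
$a=t(a\co0)S(a\co1)$. On them $\tau$ has the simple form
\begin{equation}\label{eq.tau}
\tau(t(a)h)=S(a\co2h)S^2(a\co1)a\co0=S(h)\,S\big(S(a\co1)a\co2\big)\,a\co0=S(h)\,a.
\end{equation}
In particular $\tau t=s$ and $\tau(1)=1$. In any smash product one has
$S(h\sw1)(h\sw2\cdot a)=(S(h\sw2)h\sw3\cdot a)S(h\sw1)=aS(h)$. For $x=t(b)h$ and
$y=t(a)g$, equation (\ref{eq.yd}) gives $xy=t\big((h\sw2\cdot a)b\big)h\sw1g$, and so
$$
\tau(xy)=S(g)S(h\sw1)(h\sw2\cdot a)\,b=S(g)\,a\,S(h)\,b=\tau(y)\tau(x).
$$
It follows that $x\oA y\mapsto\tau(x)y$ is well defined on $B\oA B$. This map sends
$\Delta(t(a)h)=h\sw1\oA t(a)h\sw2$ to
$$
S(h\sw1)t(a)h\sw2=t(S(h\sw1)\cdot a)S(h\sw2)h\sw3=t(S(h)\cdot a)=t\eps\tau(t(a)h),
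$$
by (\ref{eq.yd}) and (\ref{eq.tau}). Finally, $B=A\otimes H$ as a left $A$-module,
so $\gamma(x\oA ah)=t(a)x\otimes h$ is a well-defined section of
$B\otimes B\to B\oA B$, and
$$
m_B(B\otimes\tau)\gamma\Delta(ah)=ah\sw1S(h\sw2)=s\eps(ah).\qedhere
$$
\end{proof}

\begin{remark}
The translation of (Y1)--(Y3) into identities in $B$, and the first expression for
$\tau$, appear in \cite{BM}, \cite{Sto} and \cite[Lemma~2.3]{SS}. The proof in
\cite[Section~3]{Sto} works with the elements $ah$ and treats the four kinds of
products of generators separately. Formula (\ref{eq.tau}) removes both the cases
and the occurrences of $S^2$.
\end{remark}

\end{document}
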